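\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Rad}{\mathsf{R}}
\newcommand{\Tc}{\mathrm{Tc}}
\newcommand{\DR}{\Delta_{\mathsf R}}
\newcommand{\DE}{\Delta_{\mathsf E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\rms}[1]{\|#1\|_{\mathrm{rms}}}

\title{Chaining black-box learners for adaptive and minimax optimal semiparametric estimation}
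\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Recent work determines how accurately the coefficient of a partial linear model can be estimated when each nuisance function is fitted by one black-box learner with given error budgets. We treat a whole library of learners whose errors are unknown. We construct one estimator, whose only inputs are the function classes and a boundedness constant, and prove that it attains the minimax rate. Let learner $j$ have approximation error $a_j$ and stochastic error $s_j$, and let $r$ be the best available prediction error for the harder nuisance. If the $s_j$ bound critical radii, the minimax rate is $n^{-1/2}+\min_j(s_j^2+a_jr)$. If they bound covering numbers, as they do for neural networks, it is $n^{-1/2}+\int_0^r\min\{s,A(s)\}\,ds$, where $A(s)=\min\{a_j:s_j\le s\}$. The second rate can be polynomially smaller than the best guarantee for any single pair of learners. For ReLU networks and hierarchical composition models, it lowers the effective smoothness required for root-$n$ inference from $\gamma>1$ to $\gamma>1/2$, with the other nuisance arbitrary. A structure-aware lower bound shows that this threshold, and the rates below it, cannot be improved. The upper bounds extend to linear functionals of a regression function, whichever nuisance is easier, and are sharp for the average treatment effect.
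\end{abstract}

\noindent\textbf{Keywords:} adaptation, black-box model, chaining, linear functional, partial linear model, structure-agnostic optimality.

\section{Introduction}

Flexible regression methods are now the usual way to handle nuisance functions in semiparametric problems. The standard guarantee, that of double machine learning (DML) \citep{dml}, bounds the error in the target by $n^{-1/2}$ plus a product of two prediction errors. \citet{sade} showed that this can be improved for an arbitrary learner, once its approximation error is separated from its stochastic error. \citet{tame} and \citet{hu} then found the sharp rate for the partial linear model with one learner per nuisance.

An analyst rarely has only one learner. A more typical resource is a list of networks of many sizes, none with a known approximation error. The existing theory recommends selecting one suitably under-smoothed member of the list, by a rule that depends on those unknown errors. We therefore ask:
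\begin{quote}\it
What is the best accuracy that a library of black-box learners allows, and can it be reached without knowing how good the learners are?
\end{quote}
We answer both parts. In general, the optimal procedure combines learners of all sizes.

\subsection{Partial linear model with a library of learners}

We observe i.i.d.\ copies of $(X,T,Y)$ with
\begin{equation}\label{eq:plm}
Y=\beta_0T+\mu_0(X)+\varepsilon,\quad \E[\varepsilon\mid X,T]=0,\qquad T=\pi_0(X)+u,\quad \E[u\mid X]=0.
\end{equation}
The target is $\theta_0=\beta_0$, and we write $f_1=\mu_0$ and $f_2=\pi_0$ for the nuisances. A \emph{library} is a list of function classes $\G_1,\dots,\G_J$, with $J\le n$, together with a partition of $[J]$ into nonempty sets $\J_1$ and $\J_2$. The classes indexed by $\J_k$ are learners for $f_k$. Learner $j$ has an approximation budget $a_j$ and a stochastic budget $s_j$, defined in Section~\ref{sec:plm}. Put
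\begin{equation}\label{eq:profile}
r_k=\min_{j\in\J_k}(a_j\vee s_j),\qquad r=r_1\vee r_2,\qquad A_k(s)=\min\{a_j:j\in\J_k,\ s_j\le s\},
\end{equation}
where the minimum of the empty set is $1$. Thus $r_k$ is the best prediction error that the budgets guarantee for $f_k$, and $A_k$ is its \emph{approximation profile}.

\subsection{The single-learner benchmarks}

Suppose that there is one learner per nuisance, with budgets $(a_1,s_1)$ and $(a_2,s_2)$. Apart from $n^{-1/2}$, DML has error $r_1r_2$. The SADE estimator of \citet{sade} has error $a_1+s_1^2$, which is optimal when $\pi_0$ cannot be learned. The TAME estimator of \citet{tame} has error
\begin{equation}\label{eq:two}
a_1a_2+\min\{a_1s_2+s_1^2,\ a_2s_1+s_2^2\}.
\end{equation}
It uses one of two branches, according to which nuisance is easier, and is tuned using the budgets. \citet{hu} proved the matching lower bound, settling the problem of \citet{open}. They leave open adaptation over libraries with unknown budgets, and the sharp rate for treatment effects.

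\subsection{Main messages}

Our results involve two quantities,
\begin{equation}\label{eq:rates}
\DR=\min_{j\in[J]}\,(s_j^2+a_jr),\qquad \DE=\int_0^r\min\{s,A_1(s),A_2(s)\}\,ds .
\end{equation}
Always $\DE\le\DR$, because the integrand is at most $s$ below $s_j$ and at most $a_j$ above it. With one learner per nuisance, both have the order of \eqref{eq:two}.

\emph{Adaptation is free.} When the $s_j$ bound critical radii, as in the papers above, the minimax rate is $n^{-1/2}+\DR$. One estimator attains it with no knowledge of the budgets, of the best learners, or of which nuisance is easier.

\emph{Combining learners beats selecting one.} When the $s_j$ bound covering numbers, the same estimator attains $n^{-1/2}+\DE$, and this is again the minimax rate. Neither statement loses a logarithmic factor. For networks the gain is polynomial. If $\mu_0$ is a hierarchical composition of effective smoothness $\gamma$ and $\pi_0$ is arbitrary, the nuisance term falls from the $n^{-\gamma/(1+\gamma)}$ of \citet{sade} to $n^{-\gamma}$ for $\gamma<1/2$, up to logarithms, and it is $o(n^{-1/2})$ for $\gamma>1/2$. Knowing the composition structure does not improve these rates in general.

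\emph{The same rates hold for linear functionals.} The upper bounds extend to a broad class of linear functionals, and the lower bounds extend to the average treatment effect (ATE).

As in \citet{sade}, we assume bounded variables. Our guarantees are statistical, and we make no claim about computation for non-convex classes.

\subsection{Organization}

Section~\ref{sec:plm} gives the estimator, its risk, its limiting distribution and the application to networks. Section~\ref{sec:opt} proves optimality, and Section~\ref{sec:general} treats linear functionals. The appendices contain the remaining proofs.

\medskip\noindent\textbf{Notations.} Let $\nu$ be the law of the argument of the nuisances. We write $\|\cdot\|$ and $\ip\cdot\cdot$ for the norm and inner product of $L_2(\nu)$. On $\mathbb R^t$ we use $\ip pq_t=t^{-1}\sum_ip_iq_i$ and $\|p\|_t^2=\ip pp_t$, and we identify a function with its values at the $t$ points under discussion. The average over a sample $\D$ is $\PP_\D$, and $\|h\|_\D^2=\PP_\D h^2$. Further, $\rms W=(\E W^2)^{1/2}$, $\partial\G=\G-\G$, and $\Tc_B$ is truncation to $[-B,B]$. Empty suprema equal zero. Classes are assumed separable, so that suprema and approximate minimizers are measurable. Constants depend only on $c_0$ and $K$ below, and on the class parameters in statements about composition models. Throughout, $n$ exceeds such a constant.

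\subsection{Related works}

The structure-agnostic viewpoint is due to \citet{bkw}; see \citet{js} for treatment effects. Our calibration step builds on the adversarial balancing of \citet{sade} and the minimal editing of \citet{tame}. Calibrating against a separate sample is used by \citet{tame} and \citet{ws}. \citet{tame} extends the outcome-easier branch of TAME to linear functionals, and the other branch to the ATE. \citet{hw} study balancing over one convex class. For approximately sparse linear models, \citet{bcnz} found that root-$n$ estimation is possible exactly when one of the two approximation exponents exceeds $1/2$. Our results give this threshold for arbitrary learners, together with the rates below it.

We also borrow chaining \citep{dudley}, penalized model selection \citep{bbm99}, and the pairing of a forward with a reverse martingale used by \citet{aden} to convert leave-one-out guarantees. Our structure-agnostic lower bound is a multi-scale version of the orthogonal-code mixtures of \citet{hu}.

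\section{Chained calibration for the partial linear model}\label{sec:plm}

The following regularity condition is that of \citet{sade}.

\begin{condition}\label{cond:plm}
For some $c_0\ge1$, the quantities $|\beta_0|,|\varepsilon|,|u|,\|\mu_0\|_\infty,\|\pi_0\|_\infty$ are at most $c_0$, every function in the library is bounded by $c_0$, and $\E u^2\ge1/c_0$.
\end{condition}

Let $Z_i\sim\nu$ be i.i.d.\ (here $Z=X$), and let $\xi_i$ be independent random signs. The local Rademacher complexity and the critical radius of a class $\HH$ are
\[
\Rad(\delta;\HH)=\E\sup_{h\in\HH,\,\|h\|\le\delta}\Big|\frac1n\sum_{i=1}^n\xi_ih(Z_i)\Big|,\qquad
\rho(\HH)=\min\Big\{s\ge\sqrt{\tfrac{\log n}{n}}:\ \Rad(\delta;\HH)\le s\delta\ \text{ for all }\delta\ge s\Big\}.
\]
For a sample $\D$ of size $n$, define $\hat\Rad_\D$ and $\hat\rho_\D$ in the same way, with $\|h\|_\D$ in place of $\|h\|$ and the expectation taken over the signs only. These two quantities are functions of the data.

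\begin{definition}[Budgets]\label{def:budget}
Let $j\in\J_k$, $a_j\in[0,1]$ and $s_j\in[\sqrt{\log(n)/n},1]$. We call $a_j$ an \emph{approximation budget} if $1\wedge\inf_{g\in\G_j}\|g-f_k\|\le a_j$. We call $s_j$
\begin{itemize}
\item[($\mathsf R$)] a \emph{Rademacher budget} if $\Rad(\delta;\partial\G_j)\le c_0s_j\delta$ for all $\delta\ge s_j$;
\item[($\mathsf E$)] an \emph{entropy budget} if, for every finitely supported probability measure $Q$, the class $\G_j$ is covered by at most $\exp(ns_j^2)$ balls of radius $n^{-2}$ in $L_1(Q)$.
\end{itemize}
\end{definition}

Type ($\mathsf R$) is the stochastic error of \citet{sade}. Type ($\mathsf E$) implies it up to a constant (Lemma~\ref{lem:radii}), and is the usual way to verify it. For instance, a bounded class of pseudo-dimension $V$ has an entropy budget of order $\sqrt{V\log(n)/n}$ \citep{haussler}. To express that nothing is known about $\pi_0$, take the learner $\{0\}$ with $a_j=1$.

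\subsection{The estimator}\label{sec:est}

We use three independent samples $\D_1,\D_2,\D_3$ of size $n$, where $\D_1=\{(X_i,T_i,Y_i)\}_{i=1}^n$. Fix $M=4c_0^2$ and a sufficiently large constant $K=K(c_0)$.

\medskip\noindent\emph{Step 1: pilots.} Let $(\hat\beta,\hat f_1)$ minimize, up to $1/n$,
\[
\PP_{\D_3}\{Y-\beta T-g(X)\}^2+K\hat\rho_{\D_3}(\partial\G_j)^2\quad\text{over }j\in\J_1,\ g\in\G_j,\ |\beta|\le c_0 .
\]
Define $\hat f_2$ likewise from the loss $\{T-g(X)\}^2$ and $j\in\J_2$. Set $\tilde Y=Y-\hat\beta T-\hat f_1(X)$ and $\tilde T=T-\hat f_2(X)$.

\medskip\noindent\emph{Step 2: tests.} The \emph{test classes} are the singleton $\{\hat f_2\}$, the classes $\G_j-\hat f_k$ for $j\in\J_k$ and $k=1,2$, and the amplified differences
\begin{equation}\label{eq:amp}
\mathcal A_{ij}=\big\{\Tc_1(\eta(g-g')):\ g\in\G_i,\ g'\in\G_j,\ \eta\in[n]\big\},\qquad i,j\in[J].
\end{equation}
A \emph{test} is a member $h$ of a specified test class $\HH$. Its tolerance is $\tau(h)=K\hat\rho_{\D_2}(\HH)\{\|h\|_{\D_2}+\hat\rho_{\D_2}(\HH)\}$. Put $L_1(h)=\PP_{\D_2}[\tilde Yh(X)]$ and $L_2(h)=\PP_{\D_2}[\tilde Th(X)]$.

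\medskip\noindent\emph{Step 3: calibration.} Given a \emph{pool} of $t$ covariate values, define, for $k=1,2$,
\begin{equation}\label{eq:cal}
p_k=\operatorname*{argmin}\big\{\|p\|_t:\ p\in[-2M,2M]^t,\ \ |\ip ph_t-L_k(h)|\le\tau(h)\text{ for every test }h\big\},
\end{equation}
and set $p_k=0$ if the constraints are infeasible. The feasible set is closed and convex, so $p_k$ is unique. Here the pool is $X_1,\dots,X_n$.

\medskip\noindent\emph{Step 4: orthogonal score.} Compute
\[
\hat N=\ip{\tilde Y-p_1}{\tilde T-p_2}_n,\qquad \hat D=\frac1{2c_0}\vee\ip{\tilde T}{\tilde T-p_2}_n,\qquad
\hat\theta=\Tc_{2c_0}\big(\hat\beta+\hat N/\hat D\big).
\]

\subsection{The rationale and estimation error}

Let $x_1$ and $x_2$ be the regressions of $\tilde Y$ and $\tilde T$ on $X$. The bias of $\hat\theta$ is essentially $\ip{x_1-p_1}{x_2-p_2}_n$. Both corrections are calibrated against the \emph{same} tests, drawn from the learners for both nuisances. The next lemma shows why this removes the need to choose a branch.

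\begin{lemma}\label{lem:proj}
Suppose that $x_1,x_2\in[-M,M]^t$ satisfy $|\ip{x_k}h_t-L_k(h)|\le\tau(h)/2$ for every test. Put $v_k=x_k-p_k$. Then $\|v_k\|_\infty\le3M$ and, for $\{k,k'\}=\{1,2\}$,
\[
|\ip{v_k}h_t|\le\tfrac32\tau(h),\qquad \|v_k\|_t^2\le\ip{x_k}{v_k}_t\le\|x_k\|_t^2,\qquad |\ip{p_k}{v_{k'}}_t|\le\tfrac34\|x_k\|_t^2 .
\]
\end{lemma}

\begin{proof}
The vector $x_k$ is feasible for $p_k$, and the first two bounds follow from the triangle inequality. Every feasible $w$ satisfies $\ip{p_k}{w-p_k}_t\ge0$. Taking $w=x_k$ gives $\|v_k\|_t^2\le\ip{x_k}{v_k}_t$, and Cauchy--Schwarz completes that pair of inequalities. By the first two bounds, $w=x_k\pm v_{k'}/3$ is feasible as well. Hence $|\ip{p_k}{v_{k'}}_t|\le3\ip{p_k}{x_k-p_k}_t\le\frac34\|x_k\|_t^2$.
\end{proof}

Suppose that $r_1\le r_2$. Up to terms of order $r_1^2$, the bias is then $\ip{f_1-\hat f_1}{v_2}_n$. Take approximants $g_0,\dots,g_L$ of $f_1$ from learners of stochastic error at most $\sigma_l=2^lr_1$, with $\sigma_L\asymp r$, and write
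\begin{equation}\label{eq:chain}
f_1-\hat f_1=(g_0-\hat f_1)+\sum_{l=1}^L(g_l-g_{l-1})+(f_1-g_L).
\end{equation}
Using only the learner of $g_l$ would cost $\sigma_l^2$. The link $g_l-g_{l-1}$, however, has norm only about $A_1(\sigma_{l-1})$. The tests \eqref{eq:amp} magnify it to norm $\sigma_l$ before testing it, which reduces its cost to $\sigma_lA_1(\sigma_{l-1})$. These costs sum to $\DE$. The chain appears only in the analysis.

\begin{theorem}\label{thm:upper}
Assume Condition~\ref{cond:plm}. Let $\Delta=\DR$ if the $s_j$ are Rademacher budgets, and $\Delta=\DE$ if they are entropy budgets. Then
\[
\rms{\hat\theta-\theta_0}\lesssim n^{-1/2}+\Delta .
\]
The bound also holds if budgets are assumed only for a sub-library meeting both $\J_1$ and $\J_2$, with $r$ and $\Delta$ computed from that sub-library.
\end{theorem}

With one outcome learner and no information on $\pi_0$, this gives the rate $n^{-1/2}+a_1+s_1^2$ of \citet{sade}. With one learner per nuisance, it gives \eqref{eq:two} adaptively, over the whole range of budgets. The use of $3n$ observations instead of $2n$ affects only constants.

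\subsection{Asymptotic normality}

Let $\hat\sigma^2=\hat D^{-2}n^{-1}\sum_{i=1}^n\{\tilde Y_i-(\hat N/\hat D)\tilde T_i-p_{1,i}\}^2(\tilde T_i-p_{2,i})^2$.

\begin{theorem}\label{thm:clt}
In the setting of Theorem~\ref{thm:upper}, suppose that $\E[\varepsilon^2\mid X,T]\ge1/c_0$ and $\sqrt n\,\Delta\to0$. Then $\sqrt n(\hat\theta-\theta_0)/\hat\sigma\to\mathcal N(0,1)$ in distribution. If also $r\to0$, then
\[
\hat\theta-\theta_0=\frac1{n\,\E u^2}\sum_{i=1}^n\varepsilon_iu_i+o_P(n^{-1/2}).
\]
\end{theorem}

The first conclusion allows either pilot to be inconsistent. Under the second, averaging over the three cyclic assignments of the samples gives the DML influence function on all the data.

\subsection{Application to neural networks}

Let $X\in[0,1]^d$, and let $\mathcal O$ be a finite subset of $[1,\infty)\times\mathbb N$. Hierarchical composition models \citep{kl} are defined recursively. The class $\mathcal F(0,\mathcal O)$ consists of the coordinate functions. The class $\mathcal F(l,\mathcal O)$ consists of all $g(h_1,\dots,h_q)$ with $(\alpha,q)\in\mathcal O$, $h_i\in\mathcal F(l-1,\mathcal O)$, and $g:\mathbb R^q\to\mathbb R$ of $\alpha$-H\"older norm at most $c_0$. This norm is the maximum of the sup-norms of the derivatives of order less than $\alpha$ and the H\"older constants of the highest of them; for $\alpha=1$ the latter is the Lipschitz constant. The effective smoothness is $\gamma=\min_{(\alpha,q)\in\mathcal O}\alpha/q$.

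Let $f_k$ lie in such a class, with effective smoothness $\gamma_k$. We allow $f_k$ to be an arbitrary bounded function, and then set $\gamma_k=0$. Write $\gamma_+=\gamma_1\vee\gamma_2$ and $\gamma_-=\gamma_1\wedge\gamma_2$.

\begin{corollary}\label{cor:nn}
Assume Condition~\ref{cond:plm}. For both nuisances, use the fully connected ReLU networks of depth $\lceil\log n\rceil$ and widths $2,4,8,\dots$ up to $\sqrt n$, truncated at $c_0$. Then Theorems~\ref{thm:upper} and~\ref{thm:clt} apply with
\begin{equation}\label{eq:poly}
\Delta\lesssim\begin{cases}
\bar n^{-(\gamma_1+\gamma_2)/(1+2\gamma_-)}&\text{if }\gamma_+<1/2,\\
\bar n^{-1/2}\log n&\text{if }\gamma_+=1/2,\\
\bar n^{-2\gamma_+/(1+2\gamma_+)}=o(n^{-1/2})&\text{if }\gamma_+>1/2,
\end{cases}\qquad\text{where }\bar n=\frac n{\log^6n}.
\end{equation}
\end{corollary}

Table~\ref{tab} compares this with the earlier guarantees, each at its best tuning. Our exponent exceeds the one obtained from \eqref{eq:two} by $\gamma_+(\gamma_+-\gamma_-)/\{(1+2\gamma_-)(1+\gamma_+)\}$, which is positive whenever $\gamma_1\ne\gamma_2$.

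\begin{table}[ht]
\centering\renewcommand{\arraystretch}{1.5}
\begin{tabular}{lll}
\hline
Method&Exponent $e$&$e>1/2$ when\\\hline
DML&$\frac{\gamma_1}{1+2\gamma_1}+\frac{\gamma_2}{1+2\gamma_2}$&$\gamma_1\gamma_2>1/4$\\
SADE&$\frac{\gamma_1}{1+\gamma_1}$&$\gamma_1>1$\\
Best pair of networks in \eqref{eq:two}&$\frac{\gamma_1+\gamma_2+2\gamma_1\gamma_2}{(1+2\gamma_-)(1+\gamma_+)}$&$\gamma_+(1+2\gamma_-)>1$\\
Chained calibration&$\frac{\gamma_1+\gamma_2}{1+2\gamma_-}$&$\gamma_+>1/2$\\\hline
\end{tabular}
\caption{Error bounds $n^{-1/2}+n^{-e}$ for network learners, up to logarithmic factors.}\label{tab}
\end{table}

\section{Structure-agnostic optimality}\label{sec:opt}

Fix $c_0\ge4$, the index sets $\J_1,\J_2$, and budgets $(a_j,s_j)_{j\le J}$. For $\mathsf B\in\{\mathsf R,\mathsf E\}$ and a library $\boldsymbol\G$, let $\mathcal P_{\mathsf B}(\boldsymbol\G)$ be the set of laws under which Condition~\ref{cond:plm} holds and the library meets these budgets, with stochastic budgets of type $\mathsf B$. The structure-agnostic minimax risk is
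\begin{equation}\label{eq:minimax}
\mathfrak m_{\mathsf B}=\sup_{\boldsymbol\G}\ \inf_{\tilde\theta}\ \sup_{P\in\mathcal P_{\mathsf B}(\boldsymbol\G)}\E_P|\tilde\theta-\theta_0(P)| .
\end{equation}
Here $\tilde\theta$ uses $4n$ observations, and may depend on the library and on all the budgets.

\begin{theorem}\label{thm:lower}
For all budgets, $\mathfrak m_{\mathsf R}\asymp n^{-1/2}+\DR$ and $\mathfrak m_{\mathsf E}\asymp n^{-1/2}+\DE$. The lower bounds hold with finite classes and $X$ uniform on $[0,1]^d$.
\end{theorem}

The two rates show exactly when under-smoothing one learner is the best strategy. It is best if critical radii are all that is known. It is in general suboptimal once covering numbers are known.

A structure-agnostic lower bound does not rule out a better rate for a particular class. \citet{sade} ask for the minimax rate over composition models, and in particular whether it equals the H\"older rate $n^{-1/2}+n^{-2\gamma/(1+2\gamma)}$ of \citet{robins}. Let $\mathcal F_k$ be either $\mathcal F(l_k,\mathcal O_k)$ or the set of all functions bounded by $c_0$. Let $\mathfrak m(\mathcal F_1,\mathcal F_2)$ be the ordinary minimax absolute error over laws satisfying Condition~\ref{cond:plm} with $f_k\in\mathcal F_k$.

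\begin{theorem}\label{thm:hcm}
If $\gamma_+>1/2$, then $\mathfrak m(\mathcal F_1,\mathcal F_2)\asymp n^{-1/2}$. Suppose instead that $\gamma_+<1/2$, and that for some $q\le d/2$, each $\mathcal F_k$ that is a composition model has $l_k\ge2$ and $\{(1,2),(\gamma_kq,q)\}\subseteq\mathcal O_k$. Then
\[
\mathfrak m(\mathcal F_1,\mathcal F_2)\asymp n^{-(\gamma_1+\gamma_2)/(1+2\gamma_-)} .
\]
The lower bounds hold with $X$ uniform.
\end{theorem}

For arbitrary $\pi_0$ and $\gamma_1=\gamma<1/2$, the rate is $n^{-\gamma}$. It lies strictly between the SADE guarantee and the H\"older rate. Networks attain it up to logarithms, without knowing the structure.

\begin{remark}\label{rem:width}
The hypothesis $(1,2)\in\mathcal O_k$ allows a bivariate Lipschitz link. Some hypothesis of this kind is needed, since composition models include H\"older classes. We do not determine the rate for every $\mathcal O_k$ when $\gamma_+<1/2$, or the logarithmic factor when $\gamma_+=1/2$. For the composition models in the second part of Theorem~\ref{thm:hcm}, the proof also shows that every $D$-dimensional linear space has worst-case $L_2$ approximation error at least of order $D^{-\gamma_k/2}$ under the uniform law. Hence no fixed basis achieves $D^{-\gamma_k}$, which answers a related question of \citet{sade}.
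\end{remark}

\section{Extension to semiparametric linear functionals}\label{sec:general}

\subsection{Problem setup}

Let $O$ be an observation, and let $Z=Z(O)$ have law $\nu$. A \emph{$B$-kernel} is a measurable family of signed measures $\lambda_O$ on the range of $Z$ with total variation at most $B$ and $\E|\lambda_O|\le B\nu$. We write $\lambda_Oh=\int h\,d\lambda_O$.

\begin{condition}\label{cond:gen}
Two known $c_0$-kernels $\lambda_{1,O}$ and $\lambda_{2,O}$ are given. The nuisance $f_k$ is the density of $\E\lambda_{k,O}$ with respect to $\nu$, and the target is $\theta_0=\ip{f_1}{f_2}$. Every function in the library is bounded by $c_0$.
\end{condition}

If $\lambda_{1,O}=Y\delta_Z$, then $f_1=\E[Y\mid Z]$, the target is the linear functional $\E[\lambda_{2,O}f_1]$, and $f_2$ is its Riesz representer. The ATE model has $Z=(T,X)$, binary $T$, $|Y|\le c_0$, propensity score in $[1/c_0,1-1/c_0]$, and $\lambda_{2,O}=\delta_{(1,X)}-\delta_{(0,X)}$. Policy and shift effects with bounded density ratios are covered, as is the nontrivial part $\E\{\E[Y\mid X]\,\E[T\mid X]\}$ of the expected conditional covariance. The kernel form is more specific than the mean-square continuity assumed by \citet{sade}. In return, no complexity bound is needed for the image of the learners under the functional.

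\subsection{Method and minimax rate}

In Step 1, obtain $\hat f_k$ from the loss $g(Z)^2-2\lambda_{k,O}g$. In Step 2, take $L_k(h)=\PP_{\D_2}[\lambda_{k,O}h-\hat f_k(Z)h(Z)]$. Step 3 produces values only on the pool, whereas a kernel may evaluate a function elsewhere. We therefore turn the corrections into functions.

Let $\D_1=\{O_1,\dots,O_{2n}\}$. For $n<t\le2n$, let $p_{k,t}(z)$ be the last coordinate of the solution of \eqref{eq:cal} for the pool $(Z_1,\dots,Z_{t-1},z)$, and put $f_{k,t}=\hat f_k+p_{k,t}$. Define
\[
\hat\theta=\frac1n\sum_{t=n+1}^{2n}\big\{\lambda_{1,O_t}f_{2,t}+\lambda_{2,O_t}f_{1,t}-f_{1,t}(Z_t)f_{2,t}(Z_t)\big\}.
\]
Let $\varphi(O)=\lambda_{1,O}f_2+\lambda_{2,O}f_1-f_1(Z)f_2(Z)-\theta_0$ be the usual influence function.

\begin{theorem}\label{thm:gen}
Under Condition~\ref{cond:gen}, with $\Delta$ as in Theorem~\ref{thm:upper},
\[
\Big\|\hat\theta-\theta_0-\frac1n\sum_{t=n+1}^{2n}\varphi(O_t)\Big\|_{\mathrm{rms}}\lesssim\Delta+\frac r{\sqrt n}.
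\]
In particular, $\rms{\hat\theta-\theta_0}\lesssim n^{-1/2}+\Delta$. If \eqref{eq:minimax} is defined with the ATE model in place of Condition~\ref{cond:plm}, then again $\mathfrak m_{\mathsf R}\asymp n^{-1/2}+\DR$ and $\mathfrak m_{\mathsf E}\asymp n^{-1/2}+\DE$.
\end{theorem}

If $r\to0$ and $\sqrt n\,\Delta\to0$, rotating the four blocks of $n$ observations gives an estimator that is asymptotically linear on the full sample, with influence function $\varphi$. For the ATE, this is the efficient influence function.

\appendix
\section{Preliminaries}

We use the contraction principle \citep[Theorems 4.4 and 4.12]{lt}, and the bound $\delta\sqrt{2\log(2m)/n}$ for the conditional Rademacher average of $m$ functions of empirical norm at most $\delta$. We also use two concentration inequalities \citep[Theorem 2.1 and Lemma A.4]{bbm05}. Consider a class of functions $F$ bounded by $B$, with $\E F^2\le\delta^2$. Let $W$ be its conditional Rademacher average on a sample of size $t$, with empirical measure $\PP_t$. With probability at least $1-4e^{-z}$,
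\begin{gather}
\sup_F|\PP_tF-\E F|\le C\big(\E W+\delta\sqrt{z/t}+Bz/t\big),\label{eq:tal}\\
W\le2\E W+CBz/t,\qquad \E W\le2W+CBz/t.\label{eq:self}
\end{gather}

\begin{lemma}\label{lem:dev}
Let $\HH$ be bounded by $B\lesssim1$, let $\rho=\rho(\HH)$, and let $\lambda$ be a $B$-kernel. For a sample of size $t\ge n$, with probability at least $1-n^{-7}$,
\[
|(\PP_t-\E)\lambda_Oh|+|(\PP_t-\E)h^2|\lesssim\rho(\|h\|+\rho)\quad\text{and}\quad\|h\|_t+\rho\asymp\|h\|+\rho\qquad\text{for all }h\in\HH.
\]
If $t=n$, then on the same event $\hat\rho(\HH)\asymp\rho$.
\end{lemma}

\begin{proof}
Given $O$, draw $(\chi,Z')$ with $\chi\in\{-1,0,1\}$ and $\Pr(\chi=\pm1,Z'\in dz\mid O)=\lambda_O^\pm(dz)/B$. On $\{\chi=0\}$, draw $Z'$ from the normalization of $\nu-\E|\lambda_O|/B$. Then $Z'\sim\nu$ and $\lambda_Oh=B\,\E[\chi h(Z')\mid O]$. Hence $\E(\lambda_Oh)^2\le B^2\|h\|^2$.

By Jensen's inequality and contraction, the expected Rademacher averages of $\lambda_Oh$ and of $h^2$ over $\{\|h\|\le\delta\}$ are $O(\Rad(\delta;\HH))$. We also used that such averages decrease with the sample size. Apply \eqref{eq:tal} with $z=9\log n$ at the $O(\log n)$ radii $\delta=2^i\rho$, $i\ge0$, needed to exhaust $\HH$. Since $\rho^2\ge\log(n)/n$, this proves the first bound. The norm comparison follows from the bound for $h^2$.

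Now let $t=n$, and apply \eqref{eq:self} at the same radii. With the norm comparison, this gives, for all $\delta\ge\rho/2$,
\[
\hat\Rad(\delta)\le2\Rad(C\delta)+C\log(n)/n,\qquad \Rad(\delta)\le2\hat\Rad(C\delta)+C\log(n)/n .
\]
The first inequality gives $\hat\rho\lesssim\rho$. If $\hat\rho\le c\rho$ for a small enough constant $c$, then $\rho/2\ge\sqrt{\log(n)/n}$, and the second gives $\Rad(\delta)\le\rho\delta/2$ for all $\delta\ge\rho/2$. This contradicts the definition of $\rho$.
\end{proof}

\begin{lemma}\label{lem:radii}
A singleton has critical radius $\sqrt{\log(n)/n}$, and $\rho(\G-f)\le3\rho(\partial\G)$ for every fixed $f$. For either type of budget, $\rho(\partial\G_j)\lesssim s_j$. For entropy budgets, $\rho(\mathcal A_{ij})\lesssim s_i\vee s_j$.
\end{lemma}

\begin{proof}
A singleton has $\Rad(\delta)\le\delta/\sqrt n$. Subtracting one fixed member of the localized class gives $\Rad(\delta;\G-f)\le\Rad(2\delta;\partial\G)+\delta/\sqrt n$. The claim for Rademacher budgets is immediate.

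For entropy budgets, take $(\HH,s)=(\partial\G_j,s_j)$ or $(\mathcal A_{ij},s_i\vee s_j)$. In empirical $L_1$, the class $\HH$ is covered by $n\,e^{2ns^2}\le e^{3ns^2}$ balls of radius $2/n$. So $\HH_\delta=\{h\in\HH:\|h\|\le\delta\}$ has a $4/n$-net of that size inside itself. Symmetrization and contraction give $\E\sup_{\HH_\delta}\|h\|_n^2\le\delta^2+C\Rad(\delta)$. The finite-class bound now yields
\[
\Rad(\delta)\le4/n+3s\{\delta^2+C\Rad(\delta)\}^{1/2},
\]
and therefore $\Rad(\delta)\lesssim s\delta+s^2$.
\end{proof}

For $j\in\J_k$, fix $g_j^*\in\G_j$ with $\|g_j^*-f_k\|\le2c_0a_j+1/n$.

\begin{lemma}\label{lem:pilot}
With probability at least $1-n^{-5}$, we have $\|\hat f_k-f_k\|\lesssim r_k$ for $k=1,2$. In the partial linear model, also $|\hat\beta-\beta_0|\lesssim r_1$.
\end{lemma}

\begin{proof}
Consider the loss $g^2-2\lambda_Og$, whose mean is $\|g-f_k\|^2-\|f_k\|^2$. Up to a term free of $g$, least squares for $\pi_0$ is the case $\lambda_O=T\delta_X$. Let $j^*$ attain $r_k$, and put $g^*=g_{j^*}^*$ and $\rho_j=\rho(\partial\G_j)$. With $h=g-g^*$, the loss difference is $h^2+2g^*h-2\lambda_Oh$. Apply Lemma~\ref{lem:dev} to all the classes $\G_j-g^*$ and $\partial\G_j$. If $\hat\jmath$ is the selected learner, we obtain
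\[
\|\hat f_k-f_k\|^2\le\|g^*-f_k\|^2+\tfrac14\|\hat f_k-g^*\|^2+C\rho_{\hat\jmath}^2-K\hat\rho_{\hat\jmath}^2+K\hat\rho_{j^*}^2+1/n ,
\]
where $C$ does not depend on $K$. For large $K$, the terms in $\hat\jmath$ have a nonpositive sum. Rearranging proves the claim.

For $(\hat\beta,\hat f_1)$, repeat this with $Z=(T,X)$, $\lambda_O=Y\delta_Z$, the classes $\{\beta T+g(X):|\beta|\le c_0,\,g\in\G_j\}$, and the comparator $\beta_0T+g^*(X)$. We have
\[
\|bT+h(X)\|^2=b^2\E u^2+\|b\pi_0+h\|^2\asymp b^2+\|h\|^2 .
\]
So the shifted classes have critical radius $O(\rho_j)$, and the resulting bound controls both components.
\end{proof}

In the rest of the paper, $k$ is an index with $r_k\le r_{k'}=r$, where $k'=3-k$. Put $\Delta'=\min_{j\in\J_k}(s_j^2+a_jr)$. Every $j\in\J_{k'}$ has $a_j\vee s_j\ge r$, and every $j\in\J_k$ has $a_j\vee s_j\ge r_k$, with equality for some $j$. Hence
\begin{equation}\label{eq:DR}
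r_k^2\le\Delta'\le2r_kr\le2r^2,\qquad \DR\le\Delta'\le2\DR .
\end{equation}
For $i=1,2$, we have $A_i(s)\ge r_i$ when $s<r_i$, and $A_i(s)\le r_i$ when $s\ge r_i$. Hence
\begin{equation}\label{eq:DE}
\DE=\frac{r_k^2}2+\int_{r_k}^rA_k(s)\,ds .
\end{equation}
In both cases $\Delta\gtrsim r_k^2\ge\log(n)/n$.

\section{Proofs of the upper bounds}

In the partial linear model, put $\kappa=\beta_0-\hat\beta$, $x_1=f_1-\hat f_1+\kappa f_2$ and $x_2=f_2-\hat f_2$. Under Condition~\ref{cond:gen}, put $x_i=f_i-\hat f_i$. In both settings $\|x_i\|_\infty\le M$. Given $\D_3$, the statistic $L_i(h)$ is the $\D_2$-average of an $O(1)$-kernel applied to $h$, and has mean $\ip{x_i}h$.

\begin{proposition}\label{prop:main}
Take a pool of $t\ge n$ i.i.d.\ points from $\nu$, independent of $(\D_2,\D_3)$. There is an event $\Omega$ of probability at least $1-n^{-4}$, determined by the pool and $(\D_2,\D_3)$, on which the conclusions of Lemmas~\ref{lem:proj} and~\ref{lem:pilot} hold and, for $i=1,2$ and every test $h\in\HH$,
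\begin{equation}\label{eq:orth}
\|v_i\|_t\le\|x_i\|_t\lesssim r_i,\qquad|\ip{v_i}h_t|\lesssim\rho(\HH)\{\|h\|+\rho(\HH)\}.
\end{equation}
Moreover, $\rms{1_\Omega\ip{f_k-\hat f_k}{v_{k'}}_t}\lesssim\Delta$.
\end{proposition}

\begin{proof}
Condition on $\D_3$ in the event of Lemma~\ref{lem:pilot}, so that $\|x_i\|\lesssim r_i$. There are at most $3n^2$ test classes. Apply Lemma~\ref{lem:dev} to each, on $\D_2$ with the kernel of $L_i$ and on the pool with the kernel $x_i(Z)\delta_Z$. Apply it also to the singletons $\{x_i\}$ on the pool. We obtain $\|x_i\|_t\lesssim r_i$ and
\[
|\ip{x_i}h_t-L_i(h)|\le C\rho(\HH)\{\|h\|+\rho(\HH)\},\qquad\tau(h)/K\asymp\rho(\HH)\{\|h\|+\rho(\HH)\},
\]
with constants free of $K$. For large $K$, Lemma~\ref{lem:proj} applies and gives \eqref{eq:orth}.

Write $v=v_{k'}$. On $\Omega$ we have $\|v\|_t\lesssim r$. Since $\E\|f_k-g_j^*\|_t^2=\|f_k-g_j^*\|^2$, Cauchy--Schwarz gives
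\begin{equation}\label{eq:tail}
\rms{1_\Omega\ip{f_k-g_j^*}v_t}\lesssim r(a_j+1/n)\qquad(j\in\J_k).
\end{equation}

\emph{Rademacher budgets.} Let $j$ attain $\Delta'$. Then $r_k\le a_j\vee s_j$, and $s_j\le\sqrt2\,r$ by \eqref{eq:DR}. On $\Omega$, \eqref{eq:orth} and Lemma~\ref{lem:radii} give $|\ip{g_j^*-\hat f_k}v_t|\lesssim s_j(a_j+s_j)\lesssim\Delta'$. Adding \eqref{eq:tail} proves the claim.

\emph{Entropy budgets.} Put $\sigma_l=2^lr_k$, and let $L$ be the largest integer with $\sigma_L\le r$. For $0\le l\le L$, let $j_l$ attain $A_k(\sigma_l)$, and put $g_l=g^*_{j_l}$. Use the decomposition \eqref{eq:chain} for $f_k$. Its first term contributes $O(r_k^2)$ by \eqref{eq:orth}. Its last term contributes $O(\sigma_LA_k(\sigma_L)+1/n)$ by \eqref{eq:tail}.

For $1\le l\le L$, put $h=g_l-g_{l-1}$ and $e_l=A_k(\sigma_{l-1})+1/n$. Then $\|h\|\lesssim e_l\le\sigma_l$. The integer $\eta=\lceil\sigma_l/e_l\rceil$ is at most $n$, and $\eta\asymp\sigma_l/e_l$. So $\Tc_1(\eta h)$ is a test in a class of critical radius $O(\sigma_l)$. On $\Omega$,
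\[
\eta^{-1}|\ip{\Tc_1(\eta h)}v_t|\lesssim\eta^{-1}\sigma_l(\eta\|h\|+\sigma_l)\lesssim\sigma_le_l .
\]
The remainder $w=|h-\eta^{-1}\Tc_1(\eta h)|$ is a fixed function with $w\le\min\{|h|,\eta h^2\}$. As $\|v\|_\infty\le3M$, its contribution has root mean square at most
\[
3M\rms{\PP_tw}\le3M\big(\eta\|h\|^2+\|h\|/\sqrt n\big)\lesssim\sigma_le_l .
\]
Summing over $l$ gives a total of order $r_k^2+\sum_{l=0}^L\sigma_lA_k(\sigma_l)$. The term $l=0$ is at most $r_k^2$. For $l\ge1$, monotonicity gives $\sigma_lA_k(\sigma_l)\le2\int_{\sigma_{l-1}}^{\sigma_l}A_k$. By \eqref{eq:DE}, the total is $O(\DE)$.
\end{proof}

The budgets were used only for the learners $j^*$, $j$ and $j_l$. This justifies the statement about sub-libraries.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\mathcal S$ be generated by $\D_2$, $\D_3$ and $X_1,\dots,X_n$. The vectors $p_i$ and $v_i$ are $\mathcal S$-measurable. Define
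\[
\zeta_i=(\tilde Y_i-\kappa\tilde T_i-p_{1,i})(\tilde T_i-p_{2,i})=\{\varepsilon_i+v_{1,i}-\kappa x_2(X_i)\}(u_i+v_{2,i}).
\]
Given $\mathcal S$, these variables are independent and bounded. Their average $\bar\zeta$ has conditional variance $O(1/n)$ and conditional mean $b=\ip{v_1-\kappa x_2}{v_2}_n$.

If $k=1$, write
\[
b=\ip{f_1-\hat f_1}{v_2}_n+\kappa\ip{\hat f_2}{v_2}_n-\ip{p_1}{v_2}_n .
\]
On $\Omega$, the second term is $O(r_1\sqrt{\log(n)/n})=O(r_1^2)$, because $\{\hat f_2\}$ is a test class. The third is $O(r_1^2)$ by Lemma~\ref{lem:proj}. If $k=2$, write
\[
b=\ip{f_2-\hat f_2}{v_1}_n-\ip{p_2}{v_1}_n-\kappa\ip{x_2}{v_2}_n .
\]
On $\Omega$, the last two terms are $O(r_2^2)$ by Lemma~\ref{lem:proj}. In either case, Proposition~\ref{prop:main} gives $\rms{1_\Omega b}\lesssim\Delta$.

Next,
\begin{equation}\label{eq:den}
\ip{\tilde T}{\tilde T-p_2}_n=\|u\|_n^2+\ip u{x_2+v_2}_n+\ip{x_2}{v_2}_n .
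\end{equation}
The last term is nonnegative on $\Omega$. By Hoeffding's inequality, applied given $\mathcal S$ for the middle term, \eqref{eq:den} exceeds $1/(2c_0)$ outside an event of probability $O(n^{-4})$. When it does, $\hat\beta+\hat N/\hat D-\beta_0=\bar\zeta/\hat D$. Truncation can only reduce the error, and bounds it by $3c_0$ on the exceptional event. The theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
With probability tending to one, $\hat\theta-\theta_0=\bar\zeta/\hat D$. Also $b=o_P(n^{-1/2})$. Let $V=n^{-1}\sum_i\mathrm{Var}(\zeta_i\mid\mathcal S)$. Conditioning further on $T_i$ gives
\[
\mathrm{Var}(\zeta_i\mid\mathcal S)\ge c_0^{-1}\E[(u_i+v_{2,i})^2\mid\mathcal S]\ge c_0^{-1}\E[u_i^2\mid X_i].
\]
So $V$ is bounded away from zero in probability. The Berry--Esseen bound, applied given $\mathcal S$, shows that $\sqrt n\,\bar\zeta/\sqrt V\to\mathcal N(0,1)$.

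On $\Omega$, the average of the squared conditional means of the $\zeta_i$ is $O(\|v_1-\kappa x_2\|_n^2\wedge\|v_2\|_n^2)=O(r_k^2)=o(1)$. Hence $n^{-1}\sum_i\zeta_i^2=V+o_P(1)$. Since $\hat N/\hat D-\kappa=o_P(1)$, we get $\hat D^2\hat\sigma^2=V+o_P(1)$. This proves the first claim.

If $r\to0$, then \eqref{eq:den} gives $\hat D=\E u^2+o_P(1)$. On $\Omega$, the variables $\zeta_i-\varepsilon_iu_i$ have average conditional mean $b$ and average conditional variance $O(r^2)$. This proves the second claim.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:gen}]
Put $v_{i,t}=f_i-f_{i,t}$ and $B_t=v_{1,t}(Z_t)v_{2,t}(Z_t)$. Let $\bar B_t=\ip{v_1}{v_2}_t$, computed from the pool $Z_1,\dots,Z_t$, and let $\Psi_t$ be the $t$th summand of $\hat\theta$. Then
\[
\Psi_t-\theta_0-\varphi(O_t)=\underbrace{\Psi_t+B_t-\theta_0-\varphi(O_t)}_{U_t}-\underbrace{(B_t-\bar B_t)}_{U_t'}-\bar B_t .
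\]
The solution of \eqref{eq:cal} is equivariant under permutations of the pool. Exchangeability and \eqref{eq:orth} therefore give $\E\|v_{i,t}\|^2=\E v_{i,t}(Z_t)^2=\E\|v_i\|_t^2\lesssim r^2$.

The functions $f_{i,t}$ are determined by $\D_2$, $\D_3$ and $O_1,\dots,O_{t-1}$. Given these, $\Psi_t$ has mean $\theta_0-\ip{v_{1,t}}{v_{2,t}}$, and $B_t$ has mean $\ip{v_{1,t}}{v_{2,t}}$. So the $U_t$ are martingale differences. Boundedness and the inequality $\E(\lambda_Oh)^2\lesssim\|h\|^2$ give $\E U_t^2\lesssim r^2$.

Let $\mathcal S_t$ be generated by $\D_2$, $\D_3$, the empirical measure of $Z_1,\dots,Z_t$, and $Z_{t+1},\dots,Z_{2n}$. These $\sigma$-fields decrease in $t$. By equivariance, $U_t'$ is $\mathcal S_{t-1}$-measurable and $\E[B_t\mid\mathcal S_t]=\bar B_t$. So the $U_t'$ are orthogonal, and $\E U_t'^2\le\E B_t^2\lesssim r^2$. The averages of the $U_t$ and of the $U_t'$ thus have root mean square $O(r/\sqrt n)$.

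Finally, $\bar B_t=\ip{f_k-\hat f_k}{v_{k'}}_t-\ip{p_k}{v_{k'}}_t$, and $\bar B_t$ is bounded. Proposition~\ref{prop:main} and Lemma~\ref{lem:proj} give $\rms{\bar B_t}\lesssim\Delta$ for each $t$. Minkowski's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nn} and of the upper bounds in Theorem~\ref{thm:hcm}]
Suppose that, for some $\bar n\le n$ and $i=1,2$,
\begin{equation}\label{eq:prof}
A_i(s)\lesssim(\bar ns^2)^{-\gamma_i}\qquad\text{for }\bar r_i:=\bar n^{-\gamma_i/(1+2\gamma_i)}\le s\le1 .
\end{equation}
Then $r_i\lesssim\bar r_i$. Writing $\bar r_\pm$ for the value that corresponds to $\gamma_\pm$, we obtain
\[
\DE\lesssim\bar r_+^2+\int_{\bar r_+}^{C\bar r_-}(\bar ns^2)^{-\gamma_+}\,ds .
\]
Evaluating the integral gives the three bounds in \eqref{eq:poly}.

Networks with $W$ weights and depth $L$ have pseudo-dimension $O(WL\log W)$ \citep{bhlm}. A $[0,1]$-valued class of pseudo-dimension $V$ has $L_1(Q)$ covering numbers at most $e(V+1)(2e/\epsilon)^V$ \citep{haussler}. So our class of width $w$ has an entropy budget with $ns^2\asymp w^2\log^4n$; we keep the widths for which $s\le1$. By \citet[Section 3]{fgz}, for $N\ge3$, every member of a composition model is within $O(N^{-2\gamma})$ in sup-norm of a network of constant depth and width $O(N\log N)$. Extra layers can implement the identity, so width $w$ has approximation error $O((w/\log n)^{-2\gamma})$. This gives \eqref{eq:prof} with $\bar n=n/\log^6n$.

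For Theorem~\ref{thm:hcm}, a bounded $\alpha$-H\"older ball on a $q$-dimensional cube has sup-norm entropy $O(\epsilon^{-q/\alpha})$ \citep{kt}. A member of $\mathcal F(l,\mathcal O)$ is built from boundedly many such components, all Lipschitz, in one of finitely many arrangements. So this class has entropy $O(\epsilon^{-1/\gamma})$. Take as learners its nets of log-cardinality at most $ns^2$, for dyadic $s$, and use $\{0\}$ for an unrestricted nuisance. Then \eqref{eq:prof} holds with $\bar n=n$.
\end{proof}

\section{Proofs of the lower bounds}

\subsection{A binary experiment}

Let $X$ be uniform on $[0,1]^d$, and let $T,Y\in\{-1,1\}$ satisfy $\E[T\mid X]=\pi(X)$ and $\E[Y\mid X,T]=\beta T+\mu(X)$, where $|\beta|,|\mu|,|\pi|\le1/2$. This law satisfies Condition~\ref{cond:plm} with $c_0=4$. After recoding the treatment as $(1+T)/2$, it also belongs to the ATE model. There the target is $2\beta$, and the nuisances are $\beta T+\mu$ and $2T/(1+T\pi)$. For fixed $\beta$, in both models, the first nuisance is an $8$-Lipschitz function of $\mu$ in sup-norm, and the second is an $8$-Lipschitz function of $\pi$.

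Let $P_0$ be the \emph{null} law, with $\beta=\mu=\pi=0$. The likelihood ratio with respect to $P_0$ is
\[
1+T\pi+Y(\mu+\beta\pi)+TY(\beta+\mu\pi).
\]
Two such ratios with the same $\beta$ have $L_2(P_0)$ inner product
\begin{equation}\label{eq:G}
G=1+\ip\pi{\pi'}+\ip{\mu+\beta\pi}{\mu'+\beta\pi'}+\ip{\beta+\mu\pi}{\beta+\mu'\pi'} .
\end{equation}
Suppose that two independent draws from a prior on $(\mu,\pi)$ satisfy $\E G^{4n}\le2$. Then the mixture of the $4n$-fold product laws has $\chi^2$-divergence at most $1$ from $P_0^{4n}$, and hence total variation distance at most $1/2$. By Le Cam's lemma, every estimator has risk at least $|\beta|/8$ at $P_0$ or at some law in the support of the prior.

Below, $c>0$ is a small constant. Taking $\mu=\pi=0$ and $\beta=c/\sqrt n$ gives the lower bound $n^{-1/2}$ in all the theorems. Here each class consists of the at most two values of its nuisance, so it meets every budget.

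\subsection{Proof of Theorem~\ref{thm:lower} and of the lower bound in Theorem~\ref{thm:gen}}

Now put $\sigma_l=2^{-l}r$, $z_l=n\sigma_l^2$ and $M_l=\lfloor e^{z_l/2}\rfloor$ for $1\le l\le L$. Let $b_{l,i}$, for $i\in[M_l]$, be distinct Rademacher functions of the first coordinate of $X$. They are independent signs under $\nu$. Draw $\omega_l$ uniformly from $[M_l]$, independently over $l$. For numbers $0\le y_l\le2c\sigma_l$ to be chosen, set
\[
\phi_k=\sum_ly_lb_{l,\omega_l},\qquad\phi_{k'}=c\sum_l\sigma_lb_{l,\omega_l},\qquad(\mu,\pi)=(\phi_1,\phi_2),\qquad\beta=-c\sum_ly_l\sigma_l .
\]
This choice of $\beta$ cancels the diagonal terms of $\mu\pi$.

For two draws, let $I=\{l:\omega_l=\omega_l'\}$ and $V=4c^2\sum_{l\in I}\sigma_l^2\le1/2$. The level-$l$ coefficients of $\pi$ and of $\mu+\beta\pi$ are at most $2c\sigma_l$ in absolute value. By orthogonality, \eqref{eq:G} gives $G\le1+V+V+2V^2\le1+3V$. Since $M_l\ge e^{z_l/2}/2$ and the $z_l$ form a geometric sequence,
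\[
\E G^{4n}\le\prod_l\Big(1+\frac{e^{48c^2z_l}-1}{M_l}\Big)\le\exp\Big(96c^2\sum_lz_le^{-z_l/4}\Big)\le2
\]
for small $c$. It remains to choose $L$, the $y_l$, and a library that meets the budgets under all these laws.

\emph{Rademacher budgets.} Take $L=1$ and $y_1=c\Delta'/(2r)$, which is at most $2c\sigma_1$ by \eqref{eq:DR}. Then $|\beta|=c^2\Delta'/4$. Consider a learner $j$, and let $w$ be the amplitude of its nuisance: $w=y_1$ if $j\in\J_k$, and $w=cr/2$ otherwise. Since $|\beta|\le w$, that nuisance stays within $8w$ of its null value in sup-norm. By the definitions of $\Delta'$ and $r$, either $w\le ca_j$ or $wr\le cs_j^2$.

In the first case, let $\G_j$ consist of the null value alone. Its approximation error is at most $8w\le a_j$. In the second case, let $\G_j$ consist of all $M_1+1$ values of the nuisance. Its approximation error is zero. The finite-class bound gives $\Rad(\delta;\partial\G_j)\le Cwr\le s_j^2\le s_j\delta$ for $\delta\ge s_j$. So all budgets are met, and the risk is at least a constant times $\DR$.

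\emph{Entropy budgets.} Let $L\ge1$ be the smallest integer with $\sigma_L<r_k$, so that $\sigma_L\ge r_k/2$. Put $\bar A_0=0$ and $\bar A_l=A_k(\sigma_l)\wedge r_k$. This sequence is nondecreasing, and $\bar A_L=r_k$. Take $y_l=c(\bar A_l-\bar A_{l-1})\le cr_k\le2c\sigma_l$. Summation by parts, monotonicity and \eqref{eq:DE} give
\[
|\beta|\ge\frac{c^2}2\sum_l\sigma_l\bar A_l\ge\frac{c^2}2\max\Big\{\frac{r_k^2}2,\ \int_{r_k}^rA_k\Big\}\ge\frac{c^2}4\DE .
\]
Let $\G_j$ consist of the null value of its nuisance, together with the values obtained by keeping only the levels with $\sigma_l\le s_j$ in $\mu$ or $\pi$. The coefficient $\beta$ is left unchanged. Then $|\G_j|\le1+\exp(\frac23ns_j^2)\le\exp(ns_j^2)$.

If no level is dropped, the approximation error is zero. Otherwise the dropped levels are $1,\dots,m$, with $\sigma_m>s_j$. If $j\in\J_k$, their total amplitude is $c\bar A_m\le cA_k(\sigma_m)\le ca_j$. If $j\in\J_{k'}$, then $s_j<r$ forces $a_j\ge r$, and their total amplitude is at most $cr\le ca_j$. The approximation error is thus at most $8ca_j\le a_j$. So all budgets are met, and the risk is at least a constant times $\DE$.\qed

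\subsection{Proof of the lower bound in Theorem~\ref{thm:hcm} and of Remark~\ref{rem:width}}

Let $m$ be an integer with $N:=m^q\asymp n^{1/(1+2\gamma_-)}$ and $N\ge n^{1/(1+2\gamma_-)}$. Divide $[0,1]^q$ into $N$ equal cells, indexed by $a\in\{0,\dots,m-1\}^q$. Fix a smooth function $\psi$ that equals $1$ on $[0,1]^q$ and is supported in $(-1,2)^q$. With $\omega_{i,a}$ independent and uniform on the interval of angles $[0,2\boldsymbol\pi]$, where $\boldsymbol\pi$ is the circle constant, define
\[
\Theta_i(v)=\sum_a\omega_{i,a}\psi(mv-a)\quad(i=1,2),\qquad\Theta(x)=\Theta_1(x_1,\dots,x_q)+\Theta_2(x_{q+1},\dots,x_{2q}).
\]
Put $w_i=cN^{-\gamma_i}$, and take
\[
\mu=w_1\cos\Theta,\qquad\pi=w_2\cos\Theta,\qquad\beta=-w_1w_2/2 .
\]

These nuisances belong to the model. Indeed, if $\mathcal F_i$ is a composition model, then $2w_i\Theta_1$ and $2w_i\Theta_2$ have $\gamma_iq$-H\"older norm $O(w_im^{\gamma_iq})=O(c)$. The link $(y,y')\mapsto w_i\cos\{(y+y')/(2w_i)\}$ is bounded by $1$ and is $1$-Lipschitz. Thus $w_i\cos\Theta\in\mathcal F(2,\mathcal O_i)$. Composing with $(y,y')\mapsto\Tc_1(y)$ handles larger $l_i$.

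We have $\beta+\mu\pi=\frac12w_1w_2\cos2\Theta$. For two independent draws, define the eight random variables
\[
U_{i,j,\pm}=\int_{[0,1]^q}\exp\{\sqrt{-1}\,j(\Theta_i\pm\Theta_i')(v)\}\,dv,\qquad i,j\in\{1,2\}.
\]
Integrals over $x$ factor across the two blocks of coordinates, so
\[
\ip{\cos j\Theta}{\cos j\Theta'}=\tfrac12\,\mathrm{Re}\,(U_{1,j,+}U_{2,j,+}+U_{1,j,-}U_{2,j,-}).
\]
Hence \eqref{eq:G} gives $G\le1+C(w_1\vee w_2)^2\sum|U_{i,j,\pm}|^2$.

For $v$ in cell $a$, the phase $\Theta_i(v)$ equals $\omega_{i,a}$ plus terms independent of it. So each $U_{i,j,\pm}$ has mean zero. Changing one of its $2N$ phase variables changes it by at most $2\cdot3^q/N$. The bounded-differences inequality gives $\E\exp(c_1N|U_{i,j,\pm}|^2)\le2$, for some $c_1>0$ depending only on $q$. Also $n(w_1\vee w_2)^2=c^2nN^{-2\gamma_-}\le c^2N$. By H\"older's inequality, for small $c$,
\[
\E G^{4n}\le\E\exp\Big(4Cc^2N\sum|U_{i,j,\pm}|^2\Big)\le2 .
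\]
The risk is therefore at least $|\beta|/8\asymp N^{-\gamma_1-\gamma_2}\asymp n^{-(\gamma_1+\gamma_2)/(1+2\gamma_-)}$.

For Remark~\ref{rem:width}, let $m$ be arbitrary. The kernel $\E[\cos\Theta(x)\cos\Theta(x')]$ vanishes unless, in both blocks, $x$ and $x'$ lie in equal or neighbouring cells. Its integral operator therefore has norm at most $9^q/N^2$, and its trace is $1/2$. If $D\le N^2/(4\cdot9^q)$, the mean squared distance from $w_i\cos\Theta$ to any $D$-dimensional space is at least $w_i^2/4$. Taking $N\asymp\sqrt D$ proves the claim.\qed

\begin{thebibliography}{99}\small
\bibitem[Aden-Ali et al.(2023)]{aden} Aden-Ali, I., Cherapanamjeri, Y., Shetty, A. and Zhivotovskiy, N. (2023). Optimal PAC bounds without uniform convergence. \emph{Proc.\ FOCS}.
\bibitem[Balakrishnan et al.(2023)]{bkw} Balakrishnan, S., Kennedy, E. H. and Wasserman, L. (2023). The fundamental limits of structure-agnostic functional estimation. arXiv:2305.04116.
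\bibitem[Barron et al.(1999)]{bbm99} Barron, A., Birg\'e, L. and Massart, P. (1999). Risk bounds for model selection via penalization. \emph{Probab.\ Theory Related Fields} 113.
\bibitem[Bartlett et al.(2005)]{bbm05} Bartlett, P. L., Bousquet, O. and Mendelson, S. (2005). Local Rademacher complexities. \emph{Ann.\ Statist.} 33.
\bibitem[Bartlett et al.(2019)]{bhlm} Bartlett, P. L., Harvey, N., Liaw, C. and Mehrabian, A. (2019). Nearly-tight VC-dimension and pseudodimension bounds for piecewise linear neural networks. \emph{J.\ Mach.\ Learn.\ Res.} 20.
\bibitem[Bradic et al.(2019)]{bcnz} Bradic, J., Chernozhukov, V., Newey, W. K. and Zhu, Y. (2019). Minimax semiparametric learning with approximate sparsity. arXiv:1912.12213.
\bibitem[Chernozhukov et al.(2018)]{dml} Chernozhukov, V., Chetverikov, D., Demirer, M., Duflo, E., Hansen, C., Newey, W. and Robins, J. (2018). Double/debiased machine learning for treatment and structural parameters. \emph{Econom.\ J.} 21.
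\bibitem[Dudley(1967)]{dudley} Dudley, R. M. (1967). The sizes of compact subsets of Hilbert space and continuity of Gaussian processes. \emph{J.\ Funct.\ Anal.} 1.
\bibitem[Fan et al.(2024)]{fgz} Fan, J., Gu, Y. and Zhou, W.-X. (2024). How do noise tails impact on deep ReLU networks? \emph{Ann.\ Statist.} 52, 1845--1871.
\bibitem[Gu(2025)]{open} Gu, Y. (2025). Open problem: Structure-agnostic minimax risk for partial linear model. \emph{Proc.\ COLT}.
\bibitem[Gu(2026)]{tame} Gu, Y. (2026). Optimal use of a black-box learner in semiparametric estimation. arXiv:2607.21541.
\bibitem[Gu et al.(2026)]{sade} Gu, Y. et al. (2026). Optimally taming biases in black-box models for efficient semiparametric estimation. arXiv:2606.06368.
\bibitem[Haussler(1995)]{haussler} Haussler, D. (1995). Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension. \emph{J.\ Combin.\ Theory Ser.\ A} 69.
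\bibitem[Hirshberg and Wager(2021)]{hw} Hirshberg, D. A. and Wager, S. (2021). Augmented minimax linear estimation. \emph{Ann.\ Statist.} 49.
\bibitem[Hu and Simchi-Levi(2026)]{hu} Hu, H. and Simchi-Levi, D. (2026). Sharp structure-agnostic minimax risk for partial linear models. arXiv:2609.07997.
\bibitem[Jin and Syrgkanis(2024)]{js} Jin, J. and Syrgkanis, V. (2024). Structure-agnostic optimality of doubly robust learning for treatment effect estimation. arXiv:2402.14264.
\bibitem[Kohler and Langer(2021)]{kl} Kohler, M. and Langer, S. (2021). On the rate of convergence of fully connected deep neural network regression estimates. \emph{Ann.\ Statist.} 49.
\bibitem[Kolmogorov and Tikhomirov(1959)]{kt} Kolmogorov, A. N. and Tikhomirov, V. M. (1959). $\varepsilon$-entropy and $\varepsilon$-capacity of sets in function spaces. \emph{Uspekhi Mat.\ Nauk} 14.
\bibitem[Ledoux and Talagrand(1991)]{lt} Ledoux, M. and Talagrand, M. (1991). \emph{Probability in Banach Spaces}. Springer.
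\bibitem[Robins et al.(2008)]{robins} Robins, J., Li, L., Tchetgen, E. and van der Vaart, A. (2008). Higher order influence functions and minimax estimation of nonlinear functionals. \emph{IMS Collections} 2.
\bibitem[Wang and Shah(2024)]{ws} Wang, Y. and Shah, R. D. (2024). Debiased inverse propensity score weighting for estimation of average treatment effects with high-dimensional confounders. \emph{Ann.\ Statist.} 52.
\end{thebibliography}

\end{document}
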